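\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=14.8cm,textheight=22.6cm,centering]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\simq}{\sim_{\Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\uA}{\underline A}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}
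\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dlog}{\operatorname{dlog}}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2em,itemsep=3pt}
\title[Sharp anticanonical volume bounds by Dirichlet approximation]{Sharp anticanonical volume bounds\\ by Dirichlet approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bie, Du and Yu proved that an $n$-fold $X$ of $\eps$-Fano type satisfies $\vol(-K_X)\le C_n\eps^{-(2^n-n-1)}$, and that this exponent is optimal. We give a short proof by a single induction on the dimension. On a fibration with terminal Fano fibres of dimension $r$, a bounded complement makes each relevant valuation monomial in coordinates of bounded height. Dirichlet's approximation theorem then gives lower bounds of order $\eps^{r+1}$ for log discrepancies on the base and $\eps^r$ for thresholds on the fibre. These improve the exponents $2^r$ and $2^r-1$ of the original proof. A product inequality for anticanonical volumes completes the induction.
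\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
The ground field is $\C$ unless another one is specified.

By Birkar's theorem \cite{Bir19,Bir21}, the anticanonical volume of an $\eps$-lc Fano variety is bounded in terms of its dimension and $\eps$. The theorem does not say how the bound depends on $\eps$. Toric examples of Ambro \cite{Amb16} show that in dimension $n$ it is at least of order $\eps^{-(2^n-n-1)}$. Jiang and Zou \cite{JZ24} obtained an upper bound of this order for threefolds, and Bie, Du and Yu \cite{BDY} have now done so in all dimensions.

For $0<\eps\le1$, we say that a normal projective $\Q$-Gorenstein variety $X$ is of \emph{$\eps$-Fano type} if $-(K_X+\Delta)$ is ample for some $\eps$-lc pair $(X,\Delta)$.

\begin{theorem}[{\cite[Theorem~1.1]{BDY}}]\label{thm:main}
Put $a_n=2^n-n-1$. For each $n\ge1$ there is a constant $C_n$ such that
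\begin{equation}\label{eq:main}
 \vol(-K_X)\le C_n\eps^{-a_n}
\end{equation}
whenever $X$ has dimension $n$ and is either of $\eps$-Fano type or an $\eps$-lc weak Fano variety. For $n\ge2$, no smaller exponent is valid even for $\Q$-factorial toric Fano varieties of Picard number one.
\end{theorem}

The proof in \cite{BDY} begins with discrepancy estimates for signed divisors on projective space, obtained by iterating Jiao's projection and coefficient-ideal construction \cite{Jiao}. These are transferred to terminal Fano fibres, and an induction gives an interpolation theorem for all varieties of Fano type. The volume bound takes another induction, which uses a bounded base supplied by Birkar's theorem on Fano fibrations \cite{Bir23}, and connectedness along a flag.

Our aim is a simpler proof. It needs no coefficient ideals, no general interpolation theorem and no bounded base, and it does not use \cite{Bir23}. We rely on the minimal model program, the canonical bundle formula, the boundedness of \emph{terminal} Fano varieties, and the boundedness of complements. The first three are used in \cite{BDY}, and the fourth is part of Birkar's proof of the third. None of them involves $\eps$.

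By an \emph{anticanonical divisor} on $X$ we mean an effective $\Q$-divisor $B$ with $K_X+B\simq0$. The induction rests on two statements about fibrations.

\begin{theorem}\label{thm:fib}
For each $n$ there is $c=c(n)\in(0,1)$ with the following property. Let $f:W\to Z$ be a contraction of normal projective varieties, with $\dim W=n$, whose geometric generic fibre is a terminal Fano variety of dimension $r\ge1$. Let $B$ be an anticanonical divisor such that $(W,B)$ is $\eps$-lc.
\begin{enumerate}
\item On every birational model of $Z$, the discriminant of $(W,B)$ has coefficients at most $1-c\eps^{r+1}$.
\item If $D$ is any anticanonical divisor on $W$ and $0\le t\le c\eps^r$, then $(W,(1-t)B+tD)$ is klt over the generic point of $Z$.
\end{enumerate}
\end{theorem}

The corresponding exponents in \cite[Propositions~5.5 and~5.4]{BDY} are $2^r$ and $2^r-1$.

\begin{theorem}\label{thm:product}
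Let $f:W\to Z$ be a contraction of $\Q$-factorial projective varieties of dimensions $n>s\ge1$. Assume that $Z$ is of Fano type and that the general fibre $F$ is Fano. Let $B$ be an anticanonical divisor on $W$, and let $t\in(0,1]$ be a rational number such that $(W,(1-t)B+tD)$ is klt over the generic point of $Z$ for every anticanonical divisor $D$. Then
\[
 \vol(-K_W)\le\binom ns\,t^{-s}\vol(-K_F)\vol(-K_Z).
\]
\end{theorem}

\subsection{Outline of the proof}
The minimal model program replaces $X$ by a terminal Mori fibre space $W\to Z$, with fibre dimension $r$ and base dimension $s$. By Theorem~\ref{thm:fib}, the induction hypothesis applies to $Z$ with a parameter of order $\eps^{r+1}$, and Theorem~\ref{thm:product} applies with $t$ of order $\eps^r$. The exponent obtained for $W$ is
\begin{equation}\label{eq:exponent}
 rs+(r+1)a_s=(r+1)2^s-n-1\le a_n,
\end{equation}
since $r+1\le2^r$.

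In each part of Theorem~\ref{thm:fib} there is one extremal valuation $v$ to control. The obstacle is that the denominators of $B$ are arbitrary, so its equation has unbounded degree. However, $v$ is also an lc place of a complement of bounded index. Using that complement, we exchange the members of a transcendence basis one at a time until $v$ becomes monomial, keeping their heights bounded. We then vary the $r$ weights of this monomial valuation. The log discrepancy of $B$ is a Lipschitz function of the weights, with a bounded constant, because its slopes depend only on the ratio of degree to index. At weights with denominator $q$ it is at least a fixed multiple of $\eps/q$. Dirichlet's theorem turns these two facts into the required bounds.

For Theorem~\ref{thm:product}, we choose a monomial valuation at a general point of $Z$ whose maximal vanishing order on $-K_Z$ detects $\vol(-K_Z)$. The canonical bundle formula bounds vanishing orders on $W$ by those on $Z$, and it remains to count jets along one fibre.

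Section~\ref{sec:prelim} states the quoted results. Section~\ref{sec:coord} constructs the coordinates, and Section~\ref{sec:dirichlet} proves Theorem~\ref{thm:fib}. Section~\ref{sec:volume} proves Theorem~\ref{thm:product} and the bound \eqref{eq:main}. Section~\ref{sec:examples} proves optimality and also recovers the interpolation estimate of \cite{BDY}.

\subsection*{Sources of the ideas}
No result of \cite{BDY} is assumed, but we take three things from it: the reduction to a terminal Mori fibre space, the use of a Newton polygon to follow all extensions of a valuation, and the presentation of Ambro's examples. Also, Lemma~\ref{lem:descent} is a one-sided version of \cite[Lemma~6.1]{BDY}.

Passing from a valuation to toric geometry through a bounded complement is Birkar's strategy in \cite{Bir21,Bir23}. Lemma~\ref{lem:index} appears, with essentially the same proof, in \cite[Section~1]{OAI}. There it is combined with a uniform bound for the variation of discrepancies in a family of charts, to prove qualitative comparison statements. Lipschitz dependence on monomial weights is the subject of \cite{BFJ}. The Dirichlet argument and the exponent $r+1$ are due to Alexeev and Borisov \cite{AB14} in the case of toric Mori fibre spaces with fixed fibre.

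Bounding the volume of a fibration by a threshold on its fibre goes back to Jiang \cite{Jia18}. Chang \cite{Cha23} proved an analogue of Theorem~\ref{thm:product} for Iitaka dimensions. Lemma~\ref{lem:simplex} is a valuative form of the simplicial Okounkov body of \cite{AKL}. To our knowledge, the new points are the exchange argument in Proposition~\ref{prop:monomial}, the exponents of Theorem~\ref{thm:fib} in this generality, and Theorem~\ref{thm:product}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Our terminology is that of \cite{KM98}, and divisors have rational coefficients. The boundary of a pair is effective; that of a sub-pair need not be. We write $A_B$ for the log discrepancy function of a sub-pair $(X,B)$, and $A_X$ when $B=0$. The sub-pair is sub-$\gamma$-lc if $A_B(\ord_E)\ge\gamma$ for all prime divisors $E$ on or over $X$.

A variety $Y$, projective over $T$, is of Fano type over $T$ if $-(K_Y+\Delta)$ is ample over $T$ for some klt pair $(Y,\Delta)$. By Kodaira's lemma, this holds if there is a klt pair $(Y,\Delta')$ with $K_Y+\Delta'\simq0$ and $\Delta'$ big over $T$.

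\begin{lemma}\label{lem:complete}
Let $(U,\Theta)$ be a projective sub-pair with $-(K_U+\Theta)$ nef and big. Then $K_U+\Theta+G\simq0$ for some $G\ge0$. If $(U,\Theta)$ is sub-$\gamma$-lc with $\gamma>0$, we can arrange that $(U,\Theta+G)$ is sub-$\gamma/2$-lc.
\end{lemma}
\begin{proof}
The first assertion follows from bigness. For the second, $-2(K_U+\Theta)$ is $\Q$-linearly equivalent to an ample divisor plus an arbitrarily small multiple of a fixed effective divisor. By Bertini's theorem it has a representative $2G\ge0$ with $(U,\Theta+2G)$ sub-klt. Now $A_{\Theta+G}$ is the average of $A_\Theta$ and $A_{\Theta+2G}$.
\end{proof}

\subsection{Valuations and pluricanonical forms}\label{ss:val}
Let $K$ be a function field over $\C$. A \emph{valuation} of $K$ will always be $v=b\ord_E$, where $E$ is a prime divisor on a normal model and $b\in\Q_{\ge0}$. This includes the trivial valuation. The class is closed under restriction to function subfields and under extension to finite extensions; see \cite[Lemma~2.45]{KM98} and \cite[Lemma~4.1]{BHJ}.

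A \emph{form of index $m$} is a nonzero rational $m$-canonical form $\omega$ of $K$. Put
\[
 A_\omega(b\ord_E)=b\Bigl(1+\frac{\ord_E(\omega)}m\Bigr).
\]
On any normal model, the \emph{boundary} $-\Div(\omega)/m$ of $\omega$ defines a sub-pair with log discrepancy function $A_\omega$. Every anticanonical divisor is the boundary of a form. Replacing $\omega$ by a power changes neither its boundary nor $A_\omega$.

Let $\zeta$ be a valuation of a function field $k$, and let $w\in\Q^r$. The \emph{Gauss extension} $\zeta_w$ to $k(x_1,\ldots,x_r)$ is given by
\[
 \zeta_w\Bigl(\sum_\alpha g_\alpha x^\alpha\Bigr)=\min_\alpha\bigl(\zeta(g_\alpha)+\langle w,\alpha\rangle\bigr).
\]
We use three rules. In the third, $\eta$ is a form of index one of $k$.
\begin{align}
 A_{g\omega}(v)&=A_\omega(v)+v(g)/m&&\text{for }g\in K^*,\label{eq:F1}\\
 A_\omega(v')&=A_\omega(v'|_K)&&\text{for $v'$ on a finite extension of }K,\label{eq:F2}\\
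 A_{\eta\wedge\dlog x}(\zeta_w)&=A_\eta(\zeta),&&\dlog x=\dlog x_1\wedge\cdots\wedge\dlog x_r.\label{eq:F3}
\end{align}
The first is immediate, and the second is the ramification formula \cite[proof of Proposition~5.20]{KM98}. For the third, let $\zeta=b\ord_P$ with $P$ a smooth divisor on a smooth model $T$. Then $\zeta_w$ is monomial for the simple normal crossing divisor on $T\times(\PP^1)^r$ formed by $P$ and the toric boundary. Its log discrepancy is therefore linear in the weights, and the toric components contribute zero.

Given $v$, let $\gr K=\bigoplus_\lambda\{v\ge\lambda\}/\{v>\lambda\}$, and write $\ini(g)\in\gr K$ for the initial form of $g\in K^*$. This ring is a Laurent polynomial ring in one variable over $\C(E)$, or is $K$ itself if $v$ is trivial. So it has the same transcendence degree as $K$. Hence, for a function subfield $k\subset K$, the extensions $\gr K/\gr k$ and $K/k$ have equal transcendence degree. If $\ini(x_1),\ldots,\ini(x_r)$ are algebraically independent over $\gr k$, then the terms of least value in a polynomial in the $x_i$ cannot cancel. In that case $v|_{k(x)}$ is a Gauss extension of $v|_k$.

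\subsection{Boundedness and the canonical bundle formula}
\begin{theorem}[Birkar]\label{thm:birkar}
For each $n$ there are positive integers $V,\nu,N$ with the following properties.
\begin{enumerate}
\item Let $F$ be a terminal Fano variety of dimension at most $n$ over an algebraically closed field of characteristic zero. Then $\vol(-K_F)\le V$, and $|-\nu K_F|$ defines a birational map.
\item Let $Y\to T$ be a contraction, with $Y$ a $\Q$-factorial $n$-fold of Fano type over $T$. Let $(Y,C)$ be an lc pair with $K_Y+C\simq0$, and let $E$ be a component of $\lfloor C\rfloor$. Over a neighbourhood of any given point of $T$ there is an lc pair $(Y,\Lambda)$ with $\Lambda\ge E$ and $N(K_Y+\Lambda)\sim0$.
\end{enumerate}
\end{theorem}

Part (1) is contained in \cite[Theorem~1.1]{Bir21} and \cite[Theorem~1.2]{Bir19}. Part (2) is \cite[Theorems~1.7 and~1.8]{Bir19} when $-(K_Y+E)$ is nef over $T$. In general, an MMP over $T$ on $-(K_Y+E)\simq C-E\ge0$ reaches a Fano type model $Y'$ on which this divisor is nef. The pair $(Y',E')$ is lc because $(Y',C')$ is. On a common resolution the pullback of $K_{Y'}+E'$ is at least that of $K_Y+E$. Thus a complement $\Lambda'\ge E'$ has crepant transform $\Lambda\ge E$.

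Next let $f:W\to Z$ be a contraction of normal projective varieties. Let $C$ be an anticanonical divisor with $(W,C)$ klt over the generic point of $Z$. For a valuation $\zeta$ of $\C(Z)$ put
\[
 \uA_C(\zeta)=\min\{A_C(v):v|_{\C(Z)}=\zeta\}.
\]
For $\zeta=\ord_P$ this is the lc threshold of the fibre over the generic point of $P$, which may be negative. It is rational and is attained on a log resolution. By definition, the discriminant has coefficient $1-\uA_C(\ord_P)$ at $P$.

\begin{theorem}[{Canonical bundle formula \cite[Theorem~0.2]{Amb04}}]\label{thm:cbf}
In this situation there are a projective resolution $\pi:U\to Z$ and a sub-pair $(U,C_U)$ such that $A_{C_U}=\uA_C$ and $-(K_U+C_U)$ is nef.
\end{theorem}

The rank condition of \cite{Amb04} holds because $C$ is effective and generically klt. Note that $\pi_*C_U\ge0$. Indeed, a prime divisor $P\subset Z$ is dominated by a prime divisor of $W$, and $C\ge0$, so $\uA_C(\ord_P)\le1$.

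\section{Monomial coordinates at a log canonical place}\label{sec:coord}

In this section and the next, $f:W\to Z$ and $B$ are as in Theorem~\ref{thm:fib}; the base may be a point. \emph{Bounded} means bounded in terms of $n$ alone. Put $K=\C(W)$ and $k=\C(Z)$, and let $F$ be the generic fibre, a variety over $k$. Fix a form $\eta$ of index one of $k$. Let $\zeta$ be a valuation of $k$ which is either trivial or equal to $\ord_P$ for a prime divisor $P$ over $Z$.

A form $\omega$ of $K$ of index $m$ is \emph{admissible} if its boundary is effective on $F$. Equivalently, $\omega=\eta^m\otimes\sigma^{-1}$ with $\sigma\in H^0(F,-mK_F)$. A nontrivial valuation $v$ is an \emph{lc place of $\omega$ over $\zeta$} if
\[
 v|_k=\zeta,\qquad A_\omega(v)=0,\qquad
 A_\omega(v')\ge0\ \text{ whenever }v'|_k\in\Q_{\ge0}\,\zeta.
\]

\subsection{Bounding the index}
\begin{lemma}\label{lem:index}
If $v$ is an lc place over $\zeta$ of an admissible form, then it is an lc place over $\zeta$ of an admissible form of index $N$.
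\end{lemma}
\begin{proof}
We construct a model to which Theorem~\ref{thm:birkar}(2) applies. Choose a smooth affine model $T$ of $k$ on which $P$ is a divisor; put $P=0$ if $\zeta$ is trivial. Choose a smooth model $Y$ of $K$, projective over $T$, whose generic fibre maps to $F$ and on which $v$ is a multiple of $\ord_E$ for a prime divisor $E$. Let $C_Y$ be the boundary of the given form, and $B_Y$ the crepant transform of $B$. Let $\mathcal S$ be the set of prime divisors of $Y$, other than $E$, which lie over $P$ or are horizontal and exceptional over $F$.

We may assume that all these divisors together have simple normal crossing support. After shrinking $T$, we may also assume that each of their vertical components dominates $P$; for trivial $\zeta$ this means that there are none. The coefficients of $C_Y$ are then at most one, with equality at $E$, and those of $B_Y$ are less than one.

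For a small rational $\lambda>0$, both $C_Y$ and $(1-\lambda)C_Y+\lambda B_Y$ have nonnegative coefficients outside $\mathcal S$, and a positive coefficient at $E$. Choose $G\ge0$, whose components are exactly the members of $\mathcal S$, so that
\[
 \Delta=(1-\lambda)C_Y+\lambda B_Y+G
\]
has coefficients in $(0,1)$ along $\mathcal S$. Then $(Y,\Delta)$ is a klt pair and $K_Y+\Delta\simq G$. Moreover $\Delta$ is big over $T$, since on the generic fibre its support contains that of the pullback of the ample divisor $B|_F$. By \cite[Theorem~1.2 and Corollaries~1.4.2, 3.9.2]{BCHM}, a $(K_Y+\Delta)$-MMP over $T$ ends with a $\Q$-factorial model $Y'$ on which the transform $G'$ of $G$ is semiample.

This MMP contracts only components of $G$, and we claim that it contracts all of them. A rational function on $Y$ with poles only along $G$ is regular on $F$, so it lies in $k$. It is regular on $T$, because each prime divisor of $T$ is dominated by a prime divisor of $Y$ outside $\mathcal S$; for $P$ take $E$. Hence $H^0(Y',lG')=H^0(Y,lG)=\OO(T)$ for divisible $l$, and semiampleness gives $G'=0$.

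Consequently $K_{Y'}+\Delta'\simq0$, so $Y'$ is of Fano type over $T$. The transform of $C_Y$ is effective, and so defines an lc pair on $Y'$ in which $E$ has coefficient one. Apply Theorem~\ref{thm:birkar}(2) at a point of $P$, or at any point if $\zeta$ is trivial. The resulting $\Lambda$ is the boundary of a form of index $N$ having $v$ as an lc place over $\zeta$. This form is admissible because $\Lambda\ge0$ and every prime divisor of $F$ appears on $Y'$.
\end{proof}

\subsection{Discrepancies in coordinates}
The \emph{height} $\hgt(g)$ of $g\in K^*$ is the least $l$ such that $g$ is a quotient of two elements of $H^0(F,-lK_F)$. Global sections commute with field extension, so by Theorem~\ref{thm:birkar}(1) there is a transcendence basis of $K/k$ whose members have height at most $\nu$. For any transcendence basis $x=(x_1,\ldots,x_r)$,
\begin{equation}\label{eq:bezout}
 [K:k(x)]\le V\hgt(x_1)\cdots\hgt(x_r).
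\end{equation}
To see this, take a resolution $\mu:F'\to F$ on which the $x_i$ are morphisms to $\PP^1$, and let $M_i$ be their polar divisors. The $M_i$ and $-\mu^*K_F$ are nef, and the classes $-\hgt(x_i)\mu^*K_F-M_i$ are effective. Since $[K:k(x)]=M_1\cdots M_r$, the inequality follows.

\begin{lemma}\label{lem:newton}
Let $x$ be a transcendence basis of $K/k$ with heights at most $h$, and let $\omega$ be admissible of index $m$. There are polynomials $p_0\ne0,p_1,\ldots,p_d\in k[x]$ of total degree at most $2r^2Vh^rm$ such that, for every valuation $\xi$ of $k(x)$,
\begin{equation}\label{eq:newton}
 \min_{v|_{k(x)}=\xi}A_\omega(v)=A_{\eta\wedge\dlog x}(\xi)
 +\min_{j\ge1,\ p_j\ne0}\frac{\xi(p_j)-\xi(p_0)}{jm}.
\end{equation}
\end{lemma}
\begin{proof}
Write $\omega=g\,(\eta\wedge\dlog x)^m$ with $g\in K^*$. We first bound $\hgt(g)$. Let $\sigma_0\in H^0(F,-lK_F)$, with $l\le2rh$, be the product of the numerators and denominators of all the $x_i$. Each $\dlog x_i$ has at most simple poles, along the zeros and poles of $x_i$. Viewing $\dlog x$ as a rational section of $K_F$, we see that $\sigma_0\dlog x$ is a regular section of $-(l-1)K_F$. If $\omega=\eta^m\otimes\sigma^{-1}$, then
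\[
 g=\frac{\sigma_0^m}{\sigma\cdot(\sigma_0\dlog x)^m},\qquad\text{so}\qquad\hgt(g)\le2rhm.
\]

Let $p_0g^d+p_1g^{d-1}+\cdots+p_d=0$ be the irreducible polynomial relation over $k$ among $x_1,\ldots,x_r,g$. If it involves $x_i$, then $g$ and the other $x_j$ form a transcendence basis. Its degree in $x_i$ is then the degree of $x_i$ over the field they generate, which is at most $2rVh^rm$ by \eqref{eq:bezout}. This gives the bound on total degrees.

Extend $\xi$ to a splitting field of this polynomial in $g$. The values $v(g)$, for $v$ extending $\xi$, are exactly the values of its roots. By the Newton polygon, the least of them is $\min_{j\ge1}\xi(p_j/p_0)/j$. Now apply \eqref{eq:F1} and \eqref{eq:F2}.
\end{proof}

\subsection{Exchanging the coordinates}
\begin{proposition}\label{prop:monomial}
There is $h_0=h_0(n)$ with the following property. If $v$ is an lc place over $\zeta$ of an admissible form, then $K/k$ has a transcendence basis $x$ with heights at most $h_0$ such that $v|_{k(x)}=\zeta_w$ for some $w\in\Q^r$.
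\end{proposition}
\begin{proof}
By Lemma~\ref{lem:index}, we may assume that the form $\omega$ has index $N$. Let $x$ be a transcendence basis of bounded height. Fix $i$, and put $y=x_i$ and $k'=k(x_j:j\ne i)$. Let $\mathcal P\subset k'[y]$ consist of $y$ and the nonzero $p_j$ given by Lemma~\ref{lem:newton}. These are polynomials of bounded degree in $x$, so they have bounded height. We claim that
\begin{equation}\label{eq:claim}
 \text{some $p\in\mathcal P$ has $\ini(p)$ transcendental over $\gr k'$.}
\end{equation}

The claim implies the proposition. Such a $p$ is transcendental over $k'$, so it can replace $x_i$ in the basis. Start with a basis of heights at most $\nu$ and make this exchange for $i=1,\ldots,r$ in turn. The heights remain bounded. At the end, each $\ini(x_i)$ is transcendental over $\gr k(x_1,\ldots,x_{i-1})$, so $v|_{k(x)}$ is a Gauss extension of $\zeta$.

To prove \eqref{eq:claim}, recall that $\gr k'(y)$ is transcendental over $\gr k'$. So some polynomial $g\in k'[y]$ has transcendental initial form. Let $k''/k'$ be a finite extension splitting $g$ and all members of $\mathcal P$, and extend $v|_{k'(y)}$ to a valuation $\xi$ of $k''(y)$. Since $\gr k''$ is algebraic over $\gr k'$, some linear factor $y-\alpha$ of $g$ has initial form transcendental over $\gr k''$. For $\rho\in\Q$, let $\xi_\rho$ be the Gauss extension of $\xi|_{k''}$ giving $y-\alpha$ the weight $\rho$. Then $\xi=\xi_{\rho_0}$ for $\rho_0=\xi(y-\alpha)$.

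Write $\eta\wedge\dlog x=\eta'\wedge\dlog y$, where $\eta'$ is a form of index one of $k'$. As $\alpha$ is algebraic over $k'$, we have $\eta'\wedge d\alpha=0$, and hence
\[
 \eta\wedge\dlog x=\frac{y-\alpha}{y}\,\eta'\wedge\dlog(y-\alpha).
\]
By \eqref{eq:F1}--\eqref{eq:F3},
\begin{equation}\label{eq:slope}
 A_{\eta\wedge\dlog x}(\xi_\rho|_{k(x)})=A_{\eta'}(\xi|_{k'})+\rho-\xi_\rho(y).
\end{equation}

Suppose that $\xi(\alpha-\beta)<\rho_0$ for every root $\beta$ of every member of $\mathcal P$. Since $\xi_\rho(y-\beta)=\min\{\rho,\xi(\alpha-\beta)\}$, the values $\xi_\rho(p)$ for $p\in\mathcal P$ are constant for $\rho$ near $\rho_0$. By \eqref{eq:slope}, the right side of \eqref{eq:newton}, evaluated at $\xi_\rho|_{k(x)}$, has slope one near $\rho_0$. It vanishes at $\rho_0$, so it is negative for slightly smaller $\rho$. This yields a valuation $v'$ with $v'|_k=\zeta$ and $A_\omega(v')<0$, a contradiction.

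Thus some $p\in\mathcal P$ has a root $\beta$ with $\xi(\alpha-\beta)\ge\rho_0$. For each such root, $\ini(y-\beta)$ is a polynomial of degree one in $\ini(y-\alpha)$ over $\gr k''$. For the other roots it lies in $\gr k''$. Hence $\ini(p)$ has positive degree in $\ini(y-\alpha)$, which proves \eqref{eq:claim}.
\end{proof}

\section{Dirichlet approximation and terminal Fano fibres}\label{sec:dirichlet}

\subsection{Lipschitz functions at rational points}
We use the supremum norm $|\cdot|$.

\begin{lemma}\label{lem:dirichlet}
Let $d\ge0$, $L\ge1$ and $0<\gamma\le1$. Suppose that $\varphi:\Q^d\to\R$ is $L$-Lipschitz and that $\varphi\ge\gamma/q$ on $q^{-1}\Z^d$ for every integer $q\ge1$. Then $\varphi\ge\frac12(3L)^{-d}\gamma^{d+1}$ everywhere.
\end{lemma}
\begin{proof}
Put $Q=\lceil2L/\gamma\rceil\le3L/\gamma$. Given $w$, Dirichlet's theorem provides $1\le q\le Q^d$ and $w'\in q^{-1}\Z^d$ with $|w-w'|\le1/(qQ)$. Therefore
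\[
 \varphi(w)\ge\frac\gamma q-\frac L{qQ}\ge\frac\gamma{2q}\ge\frac\gamma{2Q^d}.\qedhere
\]
\end{proof}

\subsection{The two estimates}
\begin{proof}[Proof of Theorem~\ref{thm:fib}]
Let $x$ be any transcendence basis with heights at most $h_0$. Put $M=Vh_0^r$ and $L=4r^2M$. For an anticanonical divisor $D$ on $W$ define
\[
 \varphi_D(w)=\min\{A_D(v):v|_{k(x)}=\zeta_w\},\qquad w\in\Q^r.
\]
This function is $L$-Lipschitz. Indeed, in \eqref{eq:newton} the first term is independent of $w$ by \eqref{eq:F3}, and each $\zeta_w(p_j)$ is Lipschitz with constant $\deg p_j\le Lm/2$.

If $w\in q^{-1}\Z^r$, then $\zeta_w$ takes values in $q^{-1}\Z$. By \eqref{eq:bezout}, its extensions to $K$ have ramification index at most $M$. If $\zeta_w$ is nontrivial, they are therefore of the form $b\ord_E$ with $b\ge1/(Mq)$. Since $(W,B)$ is $\eps$-lc,
\begin{equation}\label{eq:lattice}
 \varphi_B(w)\ge\frac{\eps}{Mq}\qquad\text{if $w\in q^{-1}\Z^r$ and $\zeta_w$ is nontrivial.}
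\end{equation}

(1) Let $\zeta=\ord_P$, and let $v$ attain $a=\uA_B(\zeta)$. Let $\omega$ be a form with boundary $B$ whose index $m$ satisfies $ma\in\Z$, and choose $u\in k$ with $\zeta(u)=1$. By \eqref{eq:F1}, $v$ is an lc place over $\zeta$ of the admissible form $u^{-ma}\omega$. Take $x$ and $w$ from Proposition~\ref{prop:monomial}. Then \eqref{eq:lattice} and Lemma~\ref{lem:dirichlet} give
\[
 a=A_B(v)\ge\varphi_B(w)\ge\tfrac12(3L)^{-r}(\eps/M)^{r+1}.
\]

(2) Let $\zeta$ be trivial. We may assume that $(W,(1-t)B+tD)$ fails to be klt over the generic point of $Z$ for some $t\in(0,1]$. On a log resolution we see that there is a least such value $t_0$, that it is rational, and that a form with boundary $(1-t_0)B+t_0D$ has an lc place $v$ over $\zeta$. Take $x$ and $w$ from Proposition~\ref{prop:monomial}. Here $w\ne0$, since $v$ is nontrivial and $K/k(x)$ is finite.

As $\zeta$ is trivial, $\varphi_B$ and $\varphi_D$ are positively homogeneous of degree one. Apply Lemma~\ref{lem:dirichlet}, with $d=r-1$, to $\varphi_B$ on each hyperplane $w_i=\pm1$. This gives
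\[
 A_B(v)\ge\varphi_B(w)\ge c'\eps^r|w|,\qquad c'=\tfrac12(3L)^{1-r}M^{-r}.
\]
On the other hand, $\varphi_D(0)=0$, so $A_D(v)\ge\varphi_D(w)\ge-L|w|$. Hence
\[
 0=(1-t_0)A_B(v)+t_0A_D(v)\ge\bigl((1-t_0)c'\eps^r-t_0L\bigr)|w|,
\]
and $t_0>c'\eps^r/(L+1)$. Since $r\le n$, one constant $c(n)$ serves for both parts.
\end{proof}

\section{The product inequality and the main theorem}\label{sec:volume}

In the two lemmas below, $Z$ is a $\Q$-factorial projective variety of Fano type of dimension $s\ge1$.

\subsection{Anticanonical divisors on the base}
\begin{lemma}\label{lem:descent}
Let $W\to Z$ and $C$ be as in Theorem~\ref{thm:cbf}, and let $\lambda\in(0,\frac12]$ be rational. There is an anticanonical divisor $\Gamma$ on $Z$ with
\[
 A_\Gamma\le(1-\lambda)\uA_C+\lambda A_Z.
\]
If $\uA_C(\ord_P)\ge\delta>0$ for all $P$, then $(Z,\Gamma)$ can be taken $\delta/4$-lc.
\end{lemma}
\begin{proof}
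Take $\pi:U\to Z$ and $C_U$ from Theorem~\ref{thm:cbf}. Let $(Z,\Delta)$ be a klt pair with $-(K_Z+\Delta)$ ample, and let $\Delta_U$ be the crepant pullback of $\Delta$. Put $\Theta=(1-\lambda)C_U+\lambda\Delta_U$. Then $-(K_U+\Theta)$ is nef and big, $\pi_*\Theta\ge0$, and $A_\Theta=(1-\lambda)\uA_C+\lambda A_\Delta$. Choose $G$ by Lemma~\ref{lem:complete} and set $\Gamma=\pi_*(\Theta+G)$. The divisors $\Gamma$ and $\Theta+G$ are boundaries of the same form, so $A_\Gamma=A_{\Theta+G}\le A_\Theta$. Both assertions follow, because $0\le A_\Delta\le A_Z$.
\end{proof}

\subsection{A valuation that detects the volume}
\begin{lemma}\label{lem:simplex}
Every dense open subset of $Z$ contains a smooth point $z$, with local coordinates $z_1,\ldots,z_s$ and positive integer weights $w_1,\ldots,w_s$, whose monomial valuation $\zeta$ satisfies
\[
 \zeta(\Gamma)\le\tau:=\bigl(w_1\cdots w_s\vol(-K_Z)\bigr)^{1/s}
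\]
for all anticanonical divisors $\Gamma$ on $Z$.
\end{lemma}
\begin{proof}
By \cite[Corollary~1.3.2]{BCHM}, the ring $\bigoplus_mH^0(Z,-mlK_Z)$ is generated in degree one for a sufficiently divisible $l$. Its Proj is a normal variety $Z_0$, birational to $Z$, with a very ample divisor $H$ of degree $d=H^s=l^s\vol(-K_Z)$. Sections of $-mlK_Z$ are sections of $mH$, with the same divisors on a fixed common open subset.

General hyperplanes $H_1,\ldots,H_{s-1}$ cut out normal irreducible varieties $Z_0\supset Z_1\supset\cdots\supset Z_{s-1}$, the last being a curve of degree $d$. Let $z$ be a general point of this curve. Take local equations of the $H_i$ as the first $s-1$ coordinates at $z$, and use the weights $(d,\ldots,d,1)$. Then $\tau=d/l$.

Let $\sigma$ be a nonzero section of $mH$, and let $\alpha_1$ be its order along $Z_1$. Divide $\sigma$ by the $\alpha_1$-th power of the equation of $H_1$, restrict to $Z_1$, and continue down the flag. We obtain a nonzero section of $(m-\alpha_1-\cdots-\alpha_{s-1})H$ on the curve. Its order $\alpha_s$ at $z$ is at most $d(m-\alpha_1-\cdots-\alpha_{s-1})$. The monomial $z_1^{\alpha_1}\cdots z_s^{\alpha_s}$ occurs in the Taylor series of $\sigma$, so $\zeta(\sigma)\le md$. Apply this to a section with divisor $ml\Gamma$.
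\end{proof}

\subsection{Counting jets along a fibre}
\begin{proof}[Proof of Theorem~\ref{thm:product}]
Apply Lemma~\ref{lem:simplex} to an open set over which $f$ is flat and the fibres are general. Then $F=f^{-1}(z)$ is normal and irreducible, with $K_W|_F=K_F$. At the generic point of $F$ the morphism $f$ is smooth, and the $f^*z_i$ are regular parameters. Let $v$ be the monomial valuation in these parameters with the weights $w_i$. It restricts to $\zeta$, and $A_W(v)=\sum w_i=A_Z(\zeta)$.

Let $D$ be an anticanonical divisor on $W$. Put $C=(1-t)B+tD$ and take $\Gamma$ from Lemma~\ref{lem:descent}. Since $\uA_C(\zeta)\le A_C(v)\le A_Z(\zeta)-t\,v(D)$, we have
\[
 \tau\ge\zeta(\Gamma)=A_Z(\zeta)-A_\Gamma(\zeta)
 \ge(1-\lambda)\bigl(A_Z(\zeta)-\uA_C(\zeta)\bigr)\ge(1-\lambda)\,t\,v(D).
\]
Letting $\lambda\to0$ gives $v(D)\le\tau/t$.

Let $mK_W$ be Cartier, and let $\mathfrak a_m\subset\OO_Z$ be the ideal of functions with $\zeta>m\tau/t$. By the last inequality, no nonzero section of $-mK_W$ vanishes modulo $\mathfrak a_m\OO_W$. The length of $\OO_Z/\mathfrak a_m$ is the number of monomials of weight at most $m\tau/t$, namely
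\[
 \frac{(m\tau/t)^s}{s!\,w_1\cdots w_s}+o(m^s)=t^{-s}\vol(-K_Z)\frac{m^s}{s!}+o(m^s).
\]
By flatness, $\OO_W/\mathfrak a_m\OO_W$ has a filtration with this many quotients, each isomorphic to $\OO_F$. Thus
\[
 h^0(W,-mK_W)\le\operatorname{length}(\OO_Z/\mathfrak a_m)\cdot h^0(F,-mK_F).
\]
Divide by $m^n/n!$ and let $m\to\infty$.
\end{proof}

\subsection{The induction}\label{ss:induction}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:complete}, in both cases $X$ has an anticanonical divisor $B$ with $(X,B)$ $\eps/2$-lc. So it suffices to prove \eqref{eq:main} for every normal projective $\Q$-Gorenstein $n$-fold $X$ having an anticanonical divisor $B$ with $(X,B)$ $\eps$-lc. We do this by induction on $n$. We may assume that $-K_X$ is big.

As $X$ is klt, \cite[Corollary~1.4.3]{BCHM} gives a $\Q$-factorial terminal model $\pi:Y\to X$ with $K_Y+E=\pi^*K_X$ and $E\ge0$. Since $-K_Y$ is big, a $K_Y$-MMP ends with a $\Q$-factorial terminal Mori fibre space $W\to Z$ \cite[Corollary~1.3.3]{BCHM}. If $D$ is anticanonical on $X$, its crepant transform $E+\pi^*D$ on $Y$ is effective, and so is the pushforward to $W$. In other words, a form with effective boundary on $X$ has effective boundary on $W$. It follows that $\vol(-K_X)\le\vol(-K_W)$, and that $B$ induces an anticanonical divisor $B_W$ with $(W,B_W)$ $\eps$-lc. In particular $W$ is of Fano type.

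If $Z$ is a point, as it is when $n=1$, then $\vol(-K_W)\le V$ by Theorem~\ref{thm:birkar}(1). Otherwise put $s=\dim Z$ and $r=n-s$. The base is $\Q$-factorial \cite[Corollary~3.18]{KM98} and of Fano type \cite[Lemma~2.8]{PS09}. The general and geometric generic fibres are terminal Fano varieties.

By Theorem~\ref{thm:fib}(1) and Lemma~\ref{lem:descent}, there is an anticanonical divisor $\Gamma$ on $Z$ with $(Z,\Gamma)$ $(c\eps^{r+1}/4)$-lc. So the induction hypothesis applies to $Z$. By Theorem~\ref{thm:fib}(2), Theorem~\ref{thm:product} applies with a rational $t\in[c\eps^r/2,c\eps^r]$. Therefore
\[
 \vol(-K_W)\le\binom ns\Bigl(\frac{c\eps^r}2\Bigr)^{-s}\,V\,C_s\Bigl(\frac{c\eps^{r+1}}4\Bigr)^{-a_s}.
\]
By \eqref{eq:exponent}, the exponent of $\eps^{-1}$ is at most $a_n$. The other factors are bounded in terms of $n$.
\end{proof}

\begin{remark}
Equality holds in \eqref{eq:exponent} only for $r=1$. In this argument the exponential growth of $a_n$ comes from towers of conic bundles, each of which squares the singularity parameter.
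\end{remark}

\section{Examples and further discussion}\label{sec:examples}

\subsection{Optimality of the exponent}
The following varieties are those of \cite[Example~6.3]{Amb16}, in the form given in \cite[Proposition~9.1]{BDY}. Letting $h\to\infty$ proves the last assertion of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:examples}
For all integers $n,h\ge2$ there is a $1/h$-lc weighted projective space $X$ of dimension $n$ with $\vol(-K_X)\ge h^{a_n}$.
\end{proposition}
\begin{proof}
Define $L_0=1$, $q_j=1+hL_{j-1}$ and $L_j=q_jL_{j-1}$, and put $L=L_n=q_1\cdots q_n$. The $q_j$ are pairwise coprime. From $hL_j\ge(hL_{j-1})^2$ we get $L\ge h^{2^n-1}$. Summing the identities $1/q_j=1/(hL_{j-1})-1/(hL_j)$ gives $\sum_jL/q_j=(L-1)/h$.

Let $X=\PP(1,L/q_1,\ldots,L/q_n)$. It is a $\Q$-factorial toric Fano variety of Picard number one, and it is well formed because any $n$ of the weights have no common factor. Let $S$ be the coordinate divisor of weight one. The standard formulas \cite{Dol82} give
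\[
 -K_X\sim\Bigl(1+\frac{L-1}h\Bigr)S,\qquad S^n=\prod_j\frac{q_j}L=L^{1-n}.
\]
The divisor $hK_X+(h-1)S\sim-LS$ is Cartier, since all weights divide $L$. The pair $(X,(1-1/h)S)$ is toric with coefficients less than one, hence klt. Its log discrepancies are thus positive multiples of $1/h$, and so $X$ is $1/h$-lc. Finally,
\[
 \vol(-K_X)\ge(L/h)^nL^{1-n}=L/h^n\ge h^{a_n}.\qedhere
\]
\end{proof}

\subsection{Anticanonical interpolation}
The interpolation estimate was not needed above, but the same induction proves it.

\begin{corollary}[{\cite[Theorem~1.3]{BDY}}]\label{cor:interp}
For each $n$ there is $c_n\in(0,1)$ with the following property. Let $B$ and $D$ be anticanonical divisors on a projective $\Q$-Gorenstein $n$-fold $X$ of Fano type, with $(X,B)$ $\eps$-lc. Then $(1-t)A_B+tA_D\ge0$ for $0\le t\le c_n\eps^{2^n-1}$.
\end{corollary}
\begin{proof}
As in Section~\ref{ss:induction}, replace $X$ by a terminal Mori fibre space $W\to Z$. This preserves $A_B$, $A_D$ and the effectivity of both divisors. If $Z$ is a point, use Theorem~\ref{thm:fib}(2) and $n\le2^n-1$.

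Otherwise choose a rational $t_1\in[c\eps^r/2,c\eps^r]$, and put $C=(1-t_1)B+t_1D$ and $t_2=c_s(c\eps^{r+1}/4)^{2^s-1}$. Lemma~\ref{lem:descent}, applied to $B$ and $C$ with the same $\lambda$, gives anticanonical divisors $\Gamma$ and $\Gamma'$ on $Z$, with $(Z,\Gamma)$ $(c\eps^{r+1}/4)$-lc. By induction, $(1-t_2)A_\Gamma+t_2A_{\Gamma'}\ge0$. Letting $\lambda\to0$ gives $(1-t_2)\uA_B+t_2\uA_C\ge0$, and hence $(1-t_2)A_B+t_2A_C\ge0$. This is the assertion for $t=t_1t_2$, and convexity gives it for smaller $t$. The number $t_1t_2$ has order $\eps^{(r+1)2^s-1}$, and $(r+1)2^s\le2^n$.
\end{proof}

All constants in this paper are computable from the integers $V,\nu,N$ of Theorem~\ref{thm:birkar} in dimensions at most $n$. A numerical value of $C_n$ would therefore follow from numerical values of these integers.

\end{document}
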